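\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal convex shapes for a fourth order Steklov problem]{Optimal convex shapes for a fourth order Steklov problem: polygons, but not the pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimization of the first eigenvalue of the Dirichlet Biharmonic Steklov problem among convex domains of given measure. We prove that in the plane every minimizer, and even every local minimizer, is a polygon whose interior angles are at least $2\pi/3$. Thus it has at least six sides, and the conjecture of Antunes and Gazzola that the optimal shape is the regular pentagon is false. No regularity or symmetry is assumed. In arbitrary dimension we obtain a restriction on the tangent cones of a minimizer, and we show that the ball is never a local minimizer.
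\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to a shape optimization problem for the biharmonic operator with Steklov boundary conditions. Given a bounded convex domain $\Omega\subset\R^N$, $N\ge2$, the Dirichlet Biharmonic Steklov (DBS) problem reads
\begin{equation}\label{eq:DBS}
\begin{cases}
\Delta^2u=0, & \text{in }\Omega,\\
u=0, & \text{on }\partial\Omega,\\
\Delta u=d\,u_\nu, & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $u_\nu$ is the outer normal derivative. Its least eigenvalue is
\begin{equation}\label{eq:d1}
d_1(\Omega)=\min_{u\in (H^2(\Omega)\cap H^1_0(\Omega))\setminus H^2_0(\Omega)}
\frac{\int_\Omega|\Delta u|^2\,dx}{\int_{\partial\Omega}u_\nu^2\,dS}.
\end{equation}
This number gives the best constant in the $L^2$ estimate of a harmonic function by its boundary values \cite{Fi}. It is also a threshold for the positivity preserving property of hinged plates \cite{GaSw}. See \cite{FeGaWe,KuSi} for the basic properties of \eqref{eq:DBS}.

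Both interpretations lead one to ask how small $d_1$ can be when the measure of $\Omega$ is prescribed. By scaling, this amounts to minimizing
\begin{equation}\label{eq:J}
J(\Omega)=d_1(\Omega)\,|\Omega|^{1/N}.
\end{equation}
There is no Faber--Krahn inequality here, since Kuttler \cite{Ku} found that the square does better than the disk. Bucur, Ferrero and Gazzola \cite{BuFeGa} showed that the infimum over all planar domains is zero. Bucur and Gazzola \cite{BuGa} then proved that a minimizer exists among convex domains. On the basis of numerical experiments, Antunes and Gazzola \cite{AnGa} conjectured that for $N=2$ it is the regular pentagon. The problem of describing the optimal convex shape is recorded as open by Buoso \cite{Buo}, and by Ferrero and Lamberti in their work on the spectral stability of \eqref{eq:DBS}, see \cite[Section~1]{FeLa}.

We call a bounded convex domain a \emph{local minimizer} if it minimizes $J$ among the convex domains in some neighbourhood of it for the Hausdorff distance. Our main result is Theorem~\ref{t:main}. It states that, for $N=2$:
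\begin{itemize}
\item[(i)] every local minimizer is a polygon, with finitely many sides;
\item[(ii)] all its interior angles are at least $2\pi/3$.
\end{itemize}
In particular, \emph{the regular pentagon is not a minimizer, not even a local one}. We do not determine the number of sides of the optimal polygon, see Open Problem~\ref{o:1}. For all $N\ge2$ we prove an analogue of (ii) in Theorem~\ref{t:cone}, and we show in Proposition~\ref{p:ball} that the ball is not a local minimizer.

The angle $2\pi/3$ arises as follows. At a corner of opening $\alpha$, the Laplacian of the first eigenfunction vanishes like $r^{\pi/\alpha-1}$. Cutting the corner at distance $\eps$ raises $d_1$ by at most about $\eps^{2\pi/\alpha-1}$, while the area drops by a multiple of $\eps^2$. For the regular pentagon the two exponents are $7/3$ and $2$. Their closeness may explain why the improvement was not seen numerically. Cutting corners is a standard device for proving regularity of optimal convex sets \cite{Bu}. Here it removes only the sharp corners.

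The principle that a concave second variation forces optimal convex shapes to be polygons is due to Lamboley and Novruzi \cite{LaNo} and to Lamboley, Novruzi and Pierre \cite{LaNoPi}. We follow this principle, but the concavity of $J$ is not uniform, because it degenerates at the corners. We perturb the measure in the Schwarz--Christoffel formula, so that convexity becomes a linear constraint. The resulting second order condition prevents extreme points from accumulating anywhere except at a corner of opening exactly $2\pi/3$. There the concave and the convex terms have the same size, and a blow-up analysis with explicit constants is needed.

The plan is the following. Section~\ref{s:prel} recalls Fichera's duality and the conformal description of convex domains. Section~\ref{s:corners} contains the results valid in any dimension. In Section~\ref{s:polygon} we state the main theorem and prove it away from the critical angle, which is treated in Section~\ref{s:critical}.

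\section{Preliminaries and notation}\label{s:prel}

The letters $c,C$ denote positive constants which may depend on $\Omega$ and may change from one formula to the next. We often write $d$ for $d_1(\Omega)$.

\subsection{The dual formulation}

Let $\Omega\subset\R^N$ be a bounded convex domain and let $Pf$ be the Poisson integral of $f\in L^2(\partial\Omega)$. Comparison with a supporting half-space shows that the Poisson kernel at $x\in\Omega$, $\xi\in\partial\Omega$ is at most $C|x-\xi|^{1-N}$. Fichera's principle of duality \cite{Fi}, extended in \cite{BuFeGa} to Lipschitz domains with a uniform outer ball condition, states that
\begin{equation}\label{eq:fichera}
d_1(\Omega)=\min_{f\in L^2(\partial\Omega)\setminus\{0\}}
\frac{\int_{\partial\Omega}f^2\,dS}{\int_\Omega(Pf)^2\,dx}.
\end{equation}
In \cite{BuFeGa}, $f$ ranges over the closure of the traces of harmonic functions which are smooth in $\overline\Omega$. For a convex domain this closure is $L^2(\partial\Omega)$, as one sees by dilation.

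Since $|Pf|\le P|f|$, there is a nonnegative minimizer in \eqref{eq:fichera}. We denote by $h$ both this minimizer and its Poisson integral, normalized by
\begin{equation}\label{eq:norm}
\int_\Omega h^2\,dx=|\Omega|,\qquad \int_{\partial\Omega}h^2\,dS=d\,|\Omega|.
\end{equation}
The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int_{\partial\Omega}hf\,dS=d\int_\Omega h\,Pf\,dx\qquad\text{for all }f\in L^2(\partial\Omega).
\end{equation}

\begin{lemma}\label{l:h}
The function $h$ is bounded. If $u\in H^2(\Omega)\cap H^1_0(\Omega)$ solves $-\Delta u=h$, then $h=-d\,u_\nu$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, $h=d\,P^*Ph$ on $\partial\Omega$. The kernel of $P^*P$ is at most
\[
C\int_\Omega|x-\xi|^{1-N}|x-\xi'|^{1-N}dx\le C|\xi-\xi'|^{3/2-N},
\]
which is weakly singular on $\partial\Omega$. Hence some power of $P^*P$ maps $L^2$ into $L^\infty$. The second assertion follows from \eqref{eq:EL} and Green's formula.
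\end{proof}

\subsection{Convex planar domains}

Let $N=2$ and let $\HH$ be the upper half-plane, with variable $z=x+iy$. Let $\phi:\HH\to\Omega$ be conformal and put $\rho=|\phi'|$. We may choose $\phi$ so that $\phi(0)$ is any given boundary point. The Schwarz--Christoffel representation of convex maps (see \cite[Chapter~3]{Po} for its form in the disk) reads
\begin{equation}\label{eq:SC}
\log\rho(z)=\text{const}-\int\log\frac{|z-t|}{|i-t|}\,d\mu(t).
\end{equation}
Here $\mu$ is a positive measure of mass $2$ on $\R\cup\{\infty\}$, and the integrand is $0$ for $t=\infty$. The exterior angle of $\Omega$ at $\phi(t)$ is $\pi\mu(\{t\})$, and $\Omega$ is a polygon if and only if $\operatorname{supp}\mu$ is finite. Conversely, every such measure defines a conformal map onto a convex domain.

If $I$ is an open interval containing $0$, Jensen's inequality gives
\[
\rho(z)^p\le C\int_I|z-t|^{-p\mu(I)}d\mu(t)
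\]
near $0$, provided $\mu(I)>0$. Therefore
\begin{equation}\label{eq:Lp}
p\,\mu(\{0\})<1\quad\Longrightarrow\quad
\rho\in L^p\text{ near $0$ in }\R,\quad \rho\in L^{2p}\text{ near $0$ in }\HH .
\end{equation}

We identify functions on $\Omega$ with functions on $\HH$, so that
\[
\int_\Omega f=\int_\HH f\rho^2,\qquad \int_{\partial\Omega}f=\int_\R f\rho .
\]
Poisson integrals are conformally invariant. Hence \eqref{eq:EL} becomes
\begin{equation}\label{eq:gamma}
h\rho=d\,\gamma\ \text{ on }\R,\qquad
\gamma(t):=\frac1\pi\int_\HH\frac{y}{|z-t|^2}\,h\rho^2\,dx\,dy>0 .
\end{equation}

\section{Corners of optimal domains}\label{s:corners}

For an open convex cone $\CC\ne\R^N$, let $\kappa(\CC)$ be the degree of the positive homogeneous harmonic function in $\CC$ which vanishes on $\partial\CC$. For a sector or a wedge of opening $\alpha$ we have $\kappa=\pi/\alpha$.

\begin{theorem}\label{t:cone}
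Let $N\ge2$ and let $\Omega$ be a local minimizer. Then $\kappa(\CC)\le3/2$ for the tangent cone $\CC$ at every point of $\partial\Omega$.
\end{theorem}

\begin{proof}
Suppose that $\kappa(\CC)>3/2$ at $0\in\partial\Omega$. Write $\CC=\CC_0\times\R^{N-k}$, where $k\geq 2$ and $\overline{\CC_0}\subset\R^k$ contains no line. Then $\kappa(\CC_0)=\kappa(\CC)$ and $\Omega\subset\CC$. Put $x=(y,y')$ and $r=|y|$. Fix $s\in(1/2,1)$ with $1+s<\kappa(\CC)$.

{\bf Step 1.} We prove that $h\le Cr^s$ in $\overline\Omega$.

Take a cone $\CC_1\supset\overline{\CC_0}\setminus\{0\}$ with $\kappa(\CC_1)>1+s$. Let $\vartheta>0$ be the first Dirichlet eigenfunction of its spherical section. In $\Omega$ we have
\[
-\Delta(r^{1+s}\vartheta)\ge cr^{s-1}\ge c .
\]
Since $h$ is bounded, the function $u$ of Lemma~\ref{l:h} satisfies $0\le u\le Cr^{1+s}$.

Let $\xi\in\partial\Omega$ with $r_0=r(\xi)>0$, and let $H\supset\Omega$ be a supporting half-space at $\xi$. The extension of $u$ by zero satisfies $-\Delta u\le C$ and $u\le Cr_0^{1+s}$ in $H\cap B_{r_0}(\xi)$, and it vanishes on $\partial H$. By comparison in this half-ball,
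\[
u\le Cr_0^s\operatorname{dist}(\cdot,\partial H)\qquad\text{in }H\cap B_{r_0/2}(\xi).
\]
Thus $h=d|u_\nu|\le Cr^s$ almost everywhere on $\partial\Omega$.

In a half-space of $\R^k$ whose boundary passes through $0$ and which contains $\CC_0$, the Poisson integral of $|y|^s$ is comparable to $r^s$, because $s<1$. The maximum principle extends the bound to $\Omega$.

{\bf Step 2.} We cut the corner.

Choose a unit vector $e\in\R^k$ with $y\cdot e\ge c|y|$ on $\CC_0$. Let $K_\eps$, $\Sigma_\eps$, $\Omega_\eps$ be the parts of $\Omega$ where $y\cdot e<\eps$, $y\cdot e=\eps$, $y\cdot e>\eps$ respectively. The set $K_\eps$ contains the cone over $\Sigma_\eps$ with vertex $0$, so the area of $\Sigma_\eps$ is at most $N|K_\eps|/\eps$. By Step~1, $h\le C\eps^s$ on $K_\eps\cup\Sigma_\eps$. Using $h$ in \eqref{eq:fichera} for $\Omega_\eps$ we get
\[
d_1(\Omega_\eps)\le\frac{d|\Omega|+C\eps^{2s-1}|K_\eps|}{|\Omega|-C\eps^{2s}|K_\eps|}=d+o(|K_\eps|).
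\]
Since $|\Omega_\eps|=|\Omega|-|K_\eps|$, it follows that $J(\Omega_\eps)<J(\Omega)$ for small $\eps$, a contradiction.
\end{proof}

\begin{corollary}\label{c:angle}
If $N=2$, all interior angles of a local minimizer are at least $2\pi/3$. In particular, no convex polygon with fewer than six sides is a local minimizer.
\end{corollary}

\begin{proposition}\label{p:ball}
For every $N\ge2$, the ball is not a local minimizer.
\end{proposition}

\begin{proof}
On the unit ball $B$ we have $d_1=N$ and $h\equiv1$. Let $Y$ be a spherical harmonic of degree $l\ge1$ whose square has mean one. For small $\eps$ the domain $\Omega_\eps=\{|x|<1+\eps Y\}$ is convex. For the harmonic function $f=1-\eps l|x|^lY$ we find, up to $O(\eps^3)$,
\begin{align*}
\frac1{|\partial B|}\int_{\partial\Omega_\eps}f^2&=1+\eps^2\Big[-l^2-2l(N-1)+\tbinom{N-1}{2}+\tfrac12l(l+N-2)\Big],\\
\frac1{|B|}\int_{\Omega_\eps}f^2&=1+\eps^2\Big[\frac{Nl^2}{2l+N}-2Nl+\tbinom N2\Big],
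\qquad \frac{|\Omega_\eps|}{|B|}=1+\eps^2\tbinom N2 .
\end{align*}
By \eqref{eq:fichera}, $J(\Omega_\eps)/J(B)\le1+\eps^2(-l^2/2+O(l))+O(\eps^3)$. It suffices to fix $l$ large and let $\eps\to0$.
\end{proof}

\section{The polygonal structure of planar minimizers}\label{s:polygon}

We now state the main result of the paper.

\begin{theorem}\label{t:main}
Let $N=2$. Every local minimizer of $J$ among convex domains is a polygon whose interior angles are at least $2\pi/3$. In particular, every convex domain which minimizes $d_1$ at given area is a polygon with at least six sides.
\end{theorem}

The assertion on the angles is Corollary~\ref{c:angle}. What remains is to show that $\operatorname{supp}\mu$ has no accumulation points. From now on $\Omega$ is a planar local minimizer.

By Corollary~\ref{c:angle} the atoms of $\mu$ have mass at most $1/3$. So \eqref{eq:Lp} applies at every point of $\R$ for all $p<3$. In particular $\rho^2$ is locally in $L^q(\HH)$ for some $q>2$, and \emph{$\gamma$ is continuous and positive on $\R$}.

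\subsection{Conformal variations}

The following inequality contains all the optimality conditions that we need.

\begin{lemma}\label{l:master}
Let $\sigma$ be a signed measure on $[-1,1]$ with total mass zero, with sufficiently small total variation, and with $\mu+\sigma\ge0$. Put $\eta(z)=-\int\log|z-t|\,d\sigma(t)$. Then
\begin{equation}\label{eq:master}
0\le\int_{\partial\Omega}h^2(1-e^{-\eta})+d\int_\Omega\Big(\frac12-h^2\Big)(e^{2\eta}-1)+\mathcal R,
\end{equation}
where
\[
\mathcal R=C\,\|h(e^{-\eta}-1)\|_{L^2(\partial\Omega)}\Big(\|h(e^{2\eta}-1)\|_{L^2(\Omega)}+\|e^{2\eta}-1\|_{L^1(\Omega)}\Big).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $e^{|\eta|}$ is locally integrable to a power as high as we wish if $\sigma$ is small. Moreover $\eta$ is bounded for $|z|\ge 2$. So all the integrals below are finite.

The measure $\mu+\sigma$ defines a convex domain $\Omega'$ with conformal factor $\rho e^\eta$. As the total variation of $\sigma$ tends to zero, the normalized conformal maps converge locally uniformly to $\phi$. By Carath\'eodory's theorem and convexity, $\Omega'\to\Omega$ in the Hausdorff distance. Hence $J(\Omega')\ge J(\Omega)$.

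We use $f=he^{-\eta}$ in \eqref{eq:fichera} for $\Omega'$. Put
\[
A=|\Omega|,\qquad A_1=\int_\Omega(e^{2\eta}-1),\qquad B_1=\int_{\partial\Omega}h^2(e^{-\eta}-1),\qquad \xi=Pf-h .
\]
Then $|\Omega'|=A+A_1$ and $\int_{\partial\Omega'}f^2=dA+B_1$. Therefore
\[
(dA+B_1)\Big(1+\frac{A_1}{2A}\Big)\ge(dA+B_1)\sqrt{1+\frac{A_1}{A}}\ge d\int_\Omega(h+\xi)^2e^{2\eta}.
\]
By \eqref{eq:EL} we have $d\int_\Omega h\xi=B_1$. So the right hand side is at least
\[
dA+d\int_\Omega h^2(e^{2\eta}-1)+2B_1+2d\int_\Omega h\xi(e^{2\eta}-1).
\]
This gives \eqref{eq:master} with $\mathcal R$ replaced by
\[
\frac{A_1B_1}{2A}-2d\int_\Omega h\xi(e^{2\eta}-1).
\]
Both $|B_1|$ and, by \eqref{eq:fichera}, $\|\xi\|_{L^2(\Omega)}$ are bounded by $C\|h(e^{-\eta}-1)\|_{L^2(\partial\Omega)}$. The lemma follows.
\end{proof}

The linear part of \eqref{eq:master} is
\begin{equation}\label{eq:L}
\LL(\eta)=\int_{\partial\Omega}h^2\eta+d\int_\Omega(1-2h^2)\eta
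=d^2\int_\R\frac{\gamma^2}{\rho}\,\eta+d\int_\HH(1-2h^2)\rho^2\eta .
\end{equation}

\begin{lemma}\label{l:two}
Let $s,t\in(-1,1)\cap\operatorname{supp}\mu$ and $\eta=\log\big(|z-t|/|z-s|\big)$. Then
\begin{equation}\label{eq:two}
\int_\R\frac{\gamma^2}{\rho}\,\eta^2\le C\int_\HH\rho^2\eta^2,
\end{equation}
with $C$ independent of $s$ and $t$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ be the difference of the normalized restrictions of $\mu$ to two small intervals about $s$ and $t$, and let $\eta_0$ be its potential. Both $\sigma=\eps\sigma_0$ and $\sigma=-\eps\sigma_0$ are admissible in Lemma~\ref{l:master}. We add the two inequalities, divide by $\eps^2$ and let $\eps\to0$. This yields
\[
\tfrac12\|h\eta_0\|^2_{L^2(\partial\Omega)}\le d\|\eta_0\|^2_{L^2(\Omega)}+C\|h\eta_0\|_{L^2(\partial\Omega)}\|\eta_0\|_{L^2(\Omega)},
\]
so \eqref{eq:two} holds for $\eta_0$. As the intervals shrink, $\eta_0\to\eta$ locally in every $L^q$ with $q<\infty$, both on $\R$ and in $\HH$, and uniformly away from $s,t$.
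\end{proof}

\subsection{Angles greater than $2\pi/3$}

\begin{proposition}\label{p:sub}
If $\mu(\{0\})<1/3$, then $0$ is not an accumulation point of $\operatorname{supp}\mu$.
\end{proposition}

\begin{proof}
By \eqref{eq:Lp} there is $p>3$ such that $\rho\in L^p$ on $\R$ and $\rho\in L^{2p}$ in $\HH$, in a disk $D$ centred at $0$. Let $s\ne t$ be points of $\operatorname{supp}\mu$ close to $0$. Put $\ell=|s-t|$ and let $\eta$ be as in Lemma~\ref{l:two}.

We have $|\eta|\ge1$ on an interval $E$ of length $\ell/4$ with endpoint $s$. Hence
\[
\int_\R\frac{\gamma^2}{\rho}\,\eta^2\ge c\int_E\frac1\rho\ge \frac{c\,|E|^2}{\int_E\rho}\ge c\,\ell^{1+1/p}.
\]
Outside $D$ we have $|\eta|\le C\ell$. By H\"older's inequality and scaling,
\[
\int_\HH\rho^2\eta^2\le C\|\eta\|^2_{L^{2p/(p-1)}(\HH)}+C\ell^2\le C\ell^{2-2/p}.
\]
Since $2-2/p>1+1/p$, inequality \eqref{eq:two} bounds $\ell$ from below.
\end{proof}

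\section{The critical angle}\label{s:critical}

Throughout this section we assume, for a contradiction, that
\begin{equation}\label{eq:assume}
\mu(\{0\})=1/3\quad\text{and}\quad 0\text{ is an accumulation point of }\operatorname{supp}\mu .
\end{equation}
We set
\[
\omega=\mu-\tfrac13\delta_0,\qquad m(\tau)=\omega([-\tau,\tau]).
\]
There are at most six atoms of mass $1/3$. Hence, by Proposition~\ref{p:sub}, near $0$ the measure $\omega$ consists of atoms which accumulate only at $0$. From now on \emph{atom} means one of these.

\subsection{The model integrals}

For $t\in\R\setminus\{0\}$ we introduce the functions
\[
\eta_t(z)=-\log\Big|1-\frac tz\Big|,\qquad
\zeta_t(z)=\eta_t(z)-\re\frac tz,\qquad
V_t(z)=-\log\Big|1-\frac zt\Big| .
\]
Thus $\eta_t$ is the potential of $\delta_t-\delta_0$. For $0<\re p<1$ and $0\le\theta\le\pi$ one has the classical Mellin transform
\begin{equation}\label{eq:mellin}
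\int_0^\infty\eta_1(re^{i\theta})\,r^{p-1}dr=-\frac{\pi\cos p(\pi-\theta)}{p\sin\pi p}.
\end{equation}
The same formula holds for $\zeta_1$ when $1<\re p<2$. With $p=4/3$ it gives
\begin{equation}\label{eq:zero}
\int_\R\zeta_1|x|^{1/3}=\frac{\sqrt3\,\pi}{4},\qquad \int_\HH\zeta_1|z|^{-2/3}=-\frac{9\pi}{16}.
\end{equation}

For $\lambda>0$, the function $Z_\lambda=\zeta_\lambda-\lambda^2\zeta_1$ is $O(|z|^{-3})$ at infinity. For $1<\re p<3$ its Mellin transform is $\lambda^p-\lambda^2$ times the right hand side of \eqref{eq:mellin}. In particular
\begin{equation}\label{eq:Z}
\int_0^\infty Z_\lambda(re^{i\theta})\,r\,dr=-\tfrac12\lambda^2\log\lambda\,\cos2\theta .
\end{equation}

The second variation at the corner will be described by
\[
\BB(f,g)=4\int_\HH fg\,|z|^{-2/3}-\frac{3\sqrt3}{2}\int_\R fg\,|x|^{1/3},\qquad
Q(s)=\frac1{4\pi}\BB(\eta_s,\eta_1).
\]
By scaling, $\BB(\eta_s,\eta_t)=4\pi|t|^{4/3}Q(s/t)$ and $Q(s)=|s|^{4/3}Q(1/s)$. We put
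\[
a_n=\frac{3n}{4(n^2-1/9)},\qquad a=a_1=\frac{27}{32},\qquad a'=a\Big(\frac54-\frac{2\pi}{3\sqrt3}\Big)=0.0344\ldots,
\]
and we define $R(s)$, for $s\ne0$, by
\begin{equation}\label{eq:R}
Q(s)=|s|^{4/3}\big(a'-a\log|s|\big)+s^2R(s).
\end{equation}

\begin{lemma}\label{l:model}
The following statements hold.
\begin{itemize}
\item[(i)] For $0<|s|\le1$,
\[
R(s)=\frac a2-\sum_{n\ge2}a_n(\operatorname{sgn}s)^{n-1}\Big(\frac{|s|^{n-5/3}}{n-1}-\frac{|s|^{n-1}}{n+1}\Big).
\]
For $|s|\ge1$, $R(s)=O(|s|^{-2/3}\log|2s|)$.
\item[(ii)] $\BB(\zeta_s,V_t)=4\pi s^2|t|^{-2/3}R(s/t)$.
\item[(iii)] $0<Q(1)<0.074$. Moreover, $Q(s)>Q(1)|s|^{2/3}$ if $e^{-6}\le|s|\le1$ and $s\ne1$.
\item[(iv)] If $0<|s|\le0.0071$, then $0\le Q(s)\le0.006$ and $|R(s)-a/2|\le0.39|s|^{1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $0<s\le1$. Put $q=4/3-p$ and $\delta=p-q$. By \eqref{eq:mellin} and Parseval's formula,
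\[
4\pi Q(s)=\frac1{2\pi i}\int_{\re p=2/3}\frac{\pi^2\beta(p)\,s^p}{pq\,\sin\pi p\,\sin\pi q}\,dp,
\]
where
\begin{align*}
\beta(p)&=4\int_0^\pi\cos p\theta\cos q\theta\,d\theta-\frac{3\sqrt3}2(1+\cos\pi p\cos\pi q)\\
&=\frac{2\sin\pi\delta}{\delta}-\frac{3\sqrt3}{4}\Big(\frac52+\cos\pi\delta\Big).
\end{align*}
We move the contour to the right and collect the contributions to $Q(s)$.
\begin{itemize}
\item At $p=n+1$, $n\ge0$, we have $\beta=-\frac{3\sqrt3}{2}\frac{n}{n+1/3}$. The contribution is $a_ns^{n+1}/(n+1)$, which vanishes for $n=0$.
\item At $p=n+1/3$, $n\ge2$, we have $\beta=-\frac{3\sqrt3}{2}\frac{n}{n-1/3}$. The contribution is $-a_ns^{n+1/3}/(n-1)$.
\item At the double pole $p=4/3$ we have $\beta=-\frac{9\sqrt3}4$ and $\beta'/\beta=\frac{5\pi}{3\sqrt3}-\frac12$. The contribution is $s^{4/3}(a'-a\log s)$.
\end{itemize}

For $s<0$ one replaces $s^p$ by $|s|^p$, and $\theta$ by $\pi-\theta$ in one of the two Mellin transforms. This multiplies the first two contributions by $(-1)^{n+1}$. The third is unchanged, since $\cos q\theta=1+O(q^2)$. This proves the series. The bound for $|s|\ge1$ follows from $Q(s)=|s|^{4/3}Q(1/s)$.

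(ii) By scaling we may take $t=1$. Since $V_1=\eta_1-\log|z|$, scaling also gives
\[
\BB(\zeta_s,V_1)=4\pi Q(s)+k_1s+|s|^{4/3}(k_2+k_3\log|s|)
\]
for some constants $k_j$. On the other hand, as $s\to0$,
\[
\BB(\zeta_s,V_1)=|s|^{4/3}\BB(\zeta_1,V_{1/s})=o(|s|^{4/3}).
\]
In view of \eqref{eq:R} and (i), this determines the $k_j$ and proves (ii).

(iii) Each bracket in the series is a positive increasing function of $|s|\in(0,1]$, because $\frac{n-5/3}{n-1}\ge\frac{n-1}{n+1}$ for $n\ge2$. So $R(s)>R(1)$ for $|s|\le1$, $s\ne1$. By partial fractions,
\[
R(1)=\frac a2-\sum_{n\ge2}\frac{2a_n}{n^2-1}=\frac{81}{32}\log3-\frac{351}{128}=0.0386\ldots,
\]
and $Q(1)=a'+R(1)=0.0731\ldots$. Let $v=-\log|s|\in[0,6]$ and $s\ne1$. Then
\[
|s|^{-4/3}Q(s)>a'+av+R(1)e^{-2v/3}\ge Q(1)+0.8\,v\ge Q(1)e^{2v/3}.
\]
The last inequality follows from convexity, since $0.074(e^4-1)<4.8$.

(iv) The series gives $|R(s)-a/2|\le a_2|s|^{1/3}/(1-|s|)$, with $a_2=27/70$. The bound for $Q$ then follows from \eqref{eq:R}.
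\end{proof}

\subsection{Blow-up at the corner}

For $\tau>0$ we write \eqref{eq:SC} in the form
\begin{equation}\label{eq:W}
\rho(\tau z)=M_\tau|\tau z|^{-1/3}e^{W_\tau(z)},\qquad
W_\tau(z)=-\int\log\frac{|\tau z-t|}{\max\{\tau,|t|\}}\,d\omega(t).
\end{equation}
As $\tau\downarrow0$, the constant $M_\tau$ increases to some $M\in(0,\infty]$.

Let $\|\cdot\|_{p,r}$, $p<\infty$, denote the $L^p$ mean over $\{r<|z|<2r\}$, taken either on $\R$ or in $\HH$. Put $\bar r=\max\{1,r\}$. The mean of the integrand in \eqref{eq:W} is at most $C_p(1+|\log r|)$ if $|t|\le\tau\bar r$, and at most $C_p\,r\tau/|t|$ otherwise. Therefore
\begin{equation}\label{eq:W1}
\|W_\tau\|_{p,r}\le C_p\Big[(1+|\log r|)\,m(\tau\bar r)+r\tau\int_{|t|>\tau\bar r}\frac{d\omega(t)}{|t|}\Big],
\end{equation}
which tends to $0$ with $\tau$.

The integrand is uniformly bounded for $|t|\ge4\tau\bar r$. We apply Jensen's inequality to the remaining part of $\omega$, whose mass is small. This shows that, given $p<\infty$ and $\delta>0$, there is $\tau_0>0$ such that
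\begin{equation}\label{eq:W2}
\|e^{|W_\tau|}\|_{p,r}\le C\max\{r,1/r\}^\delta\qquad\text{if }\tau\bar r\le\tau_0 .
\end{equation}

All the limits below are justified in the same way, by dominated convergence on dyadic annuli. After the change of variable $z\mapsto\tau z$, the measures $\rho^{-1}dx$ and $\rho^2dx\,dy$ give to the annulus of radius $r$ a weight of order $(\tau r)^{4/3}$, up to a power of $M_\tau$ and to the factor controlled by \eqref{eq:W2}. Our test functions have means $O(1/r)$ as $r\to0$ and $O(r^{-k})$ as $r\to\infty$, with $k=2$ or $k=3$. So the dyadic sums converge geometrically. The region $|\tau z|>\tau_0$ contributes $O(\tau^k)$, since $\Omega$ has finite area and perimeter and $h$ is bounded.

We set $\Psi(t)=\LL(\eta_t)$ and $\gamma_0=\gamma(0)$. Lemma~\ref{l:master} with $\sigma=\eps(\delta_t-\delta_0)$, $\eps\to0$, gives the first order conditions
\begin{equation}\label{eq:first}
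\Psi\ge0\ \text{ near }0,\qquad \Psi(t)=0\ \text{ at every atom }t .
\end{equation}

\begin{lemma}\label{l:zero}
We have $\Psi(t)=\LL(\zeta_t)$, $M<\infty$ and
\begin{equation}\label{eq:critical}
\frac{d^2\gamma_0^2}{M}=\frac{3\sqrt3}{4}\,dM^2 .
\end{equation}
Moreover $h(z)\le C|z|^{1/3}$ and, as $\tau\to0^+$ and $x\to0$,
\begin{gather}
\tau^{-1/3}h(\tau re^{i\theta})\to\frac{2d\gamma_0}{\sqrt3\,M}\,r^{1/3}\cos\frac{\theta-\pi/2}{3},\label{eq:hlim}\\
\gamma(x)=\gamma_0-\frac{\sqrt3}{4}\,d\gamma_0M|x|^{2/3}+o(|x|^{2/3}).\label{eq:glim}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:SC}, $\rho\ge c|z|^{-1/3}$ near $0$. Thus \eqref{eq:gamma} and the boundedness of $h$ give $h\le C|x|^{1/3}$ on $\R$. Hence $h\le C|z|^{1/3}$ in $\HH$. By \eqref{eq:L} and \eqref{eq:zero}, with $\tau=|t|\to0$,
\[
\LL(\zeta_t)=\tau^{4/3}\Big[\frac{\sqrt3\,\pi}{4}\,\frac{d^2\gamma_0^2}{M_\tau}-\frac{9\pi}{16}\,dM_\tau^2+o(M_\tau^2)\Big].
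\]
Since $m(\tau)\to0$, we have $M_\tau=O(\tau^{-\delta})$ for every $\delta>0$. So $\Psi(t)=t\,\LL(\re(1/z))+o(t)$. As $\Psi\ge0$ on both sides of $0$, the coefficient of $t$ vanishes, and $\Psi(t)=\LL(\zeta_t)$. Letting $t\to0$ along the atoms, where $\Psi=0$, we obtain $M<\infty$ and \eqref{eq:critical}.

The rescaled boundary values of $h$ now converge to $d\gamma_0|x|^{1/3}/M$. Taking Poisson integrals we get \eqref{eq:hlim}.

Finally, we rescale the integral \eqref{eq:gamma} for $\gamma(x)-\gamma_0$ by $|x|$. The difference of the Poisson kernels with poles at $1$ and $0$ is $O(|z|^{-2})$ at infinity, while $h\rho^2$ is of order $|z|^{-1/3}$, so we can pass to the limit. The Mellin transform of this difference is $\sin p(\pi-\theta)/\sin\pi p$ for $1<p<2$. Hence $|x|^{-2/3}(\gamma(x)-\gamma_0)$ tends, on both sides of $0$, to
\[
\frac{2d\gamma_0M}{\sqrt3}\int_0^\pi\frac{\sin\frac53(\pi-\theta)}{\sin\frac{5\pi}3}\,\cos\frac{\theta-\pi/2}{3}\,d\theta
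=\frac{2d\gamma_0M}{\sqrt3}\Big(-\frac38\Big).
\]
This is \eqref{eq:glim}.
\end{proof}

We normalize $\Psi$ by setting
\[
G(t)=\frac{\Psi(t)}{2\pi dM^2\,t^2}.
\]
The next lemma is obtained by removing one atom and creating another one at a comparable distance from the corner.

\begin{lemma}\label{l:lower}
Let $t$ be an atom, of mass $b$. As $t\to0$, uniformly for $\lambda$ in compact subsets of $\R\setminus\{0\}$,
\begin{equation}\label{eq:lower}
\lambda^2|t|^{2/3}G(\lambda t)\ge b\,\big[Q(\lambda)-Q(1)|\lambda|^{2/3}-o(1)\big].
\end{equation}
Moreover, the moduli of any two distinct atoms sufficiently close to $0$ differ by a factor greater than $e^6$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:master} with
\[
\sigma=b|\lambda|^{-2/3}(\delta_{\lambda t}-\delta_0)-b(\delta_t-\delta_0),\qquad
\eta=b\big(|\lambda|^{-2/3}\eta_{\lambda t}-\eta_t\big).
\]
This is admissible because $b\to0$. The cubic terms in \eqref{eq:master} are $O(b^3|t|^{4/3})$. Since $h\le C|z|^{1/3}$, both $\int_\Omega h^2\eta^2$ and $\mathcal R$ are $o(b^2|t|^{4/3})$. Using \eqref{eq:critical} we get
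\begin{align*}
0&\le\LL(\eta)-\frac12\int_{\partial\Omega}h^2\eta^2+d\int_\Omega\eta^2+o(b^2|t|^{4/3})\\
&=\LL(\eta)+\frac{dM^2}{4}\BB(\eta,\eta)+o(b^2|t|^{4/3}).
\end{align*}
By \eqref{eq:first}, $\LL(\eta)=b|\lambda|^{-2/3}\Psi(\lambda t)$. Also
\[
\BB(\eta,\eta)=8\pi b^2|t|^{4/3}\big(Q(1)-|\lambda|^{-2/3}Q(\lambda)\big).
\]
This proves \eqref{eq:lower}.

Suppose now that there are pairs of distinct atoms $t_k\to0$ and $\lambda_kt_k$ with $e^{-6}\le|\lambda_k|\le1$. We may assume that $\lambda_k\to\lambda$. Since $G(\lambda_kt_k)=0$, inequality \eqref{eq:lower} and Lemma~\ref{l:model}(iii) force $\lambda=1$.

We then apply \eqref{eq:two} to these two atoms and rescale by $|t_k|$. Both sides acquire the same factor $|t_k|^{4/3}$. By \eqref{eq:W2}, the rescaled weight is bounded in $L^4(\R)$ and in $L^8(\HH)$ near the rescaled atoms. Away from them the potential is $O(\ell_k/(1+|z|))$, where $\ell_k=|1-\lambda_k|$. The computation in Proposition~\ref{p:sub}, with $p=4$, gives $\ell_k^{5/4}\le C\ell_k^{3/2}$. This is impossible since $\ell_k\to0$.
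\end{proof}

We also need an expansion of $G$ which is accurate at the order of the masses of the atoms. Put
\[
e_\tau=\log\frac M{M_\tau}=\int_{|t|\le\tau}\log\frac\tau{|t|}\,d\omega(t),
\]
and note that $e_\tau\to0$ as $\tau\to0$.

\begin{lemma}\label{l:expansion}
There is a constant $\Theta>0$ with the following property. Let $\tau\to0^+$ along a sequence, and let $\eps=\eps(\tau)\to0$ satisfy
\begin{equation}\label{eq:growth}
\tau^{2/3}\le C\eps,\qquad m(r\tau)\le C\eps\,r^{2/3}\quad\text{for all }r\ge1 .
\end{equation}
Then, for each fixed $\lambda>0$,
\begin{equation}\label{eq:expansion}
\begin{split}
G(\lambda\tau)-G(\tau)={}&\int|t|^{-2/3}\Big[R\Big(\frac{\lambda\tau}t\Big)-R\Big(\frac\tau t\Big)\Big]d\omega(t)+\Theta\log\lambda\\
&+k_\tau(\lambda^{-2/3}-1)+o(\eps\tau^{-2/3}),
\end{split}
\end{equation}
where $k_\tau=O(e_\tau^2\tau^{-2/3})$ does not depend on $\lambda$.
\end{lemma}

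\begin{proof}
By Lemma~\ref{l:zero}, $\Psi(\lambda\tau)-\lambda^2\Psi(\tau)=\LL(Z)$, where $Z(z)=Z_\lambda(z/\tau)$. We have
\[
\rho=M|z|^{-1/3}e^V,\qquad V=\int V_t\,d\omega(t),\qquad V(\tau z)=W_\tau(z)-e_\tau .
\]
By \eqref{eq:W1} and \eqref{eq:growth},
\[
\|W_\tau\|_{p,r}\le C\eps(1+|\log r|)\,\bar r^{2/3}.
\]
For $j=-1$ and $j=2$ we write, at the point $\tau z$,
\[
e^{jV}=1+jV+\big(e^{-je_\tau}-1+je_\tau\big)+E_j,\qquad
E_j=e^{-je_\tau}\big(e^{jW_\tau}-1\big)-jW_\tau .
\]
The function $E_j/\eps$ tends to $0$ on each annulus. By \eqref{eq:W2} its means are $O(r^{2/3+2\delta})$ for large $r$ and $O(r^{-2\delta})$ for small $r$. Since $Z_\lambda=O(|z|^{-3})$, the terms $E_j$ contribute $o(\eps\tau^{4/3})$ to $\LL(Z)$. So does the region $|\tau z|>\tau_0$, which gives $O(\tau^3)$.

Consider first the part $d^2\gamma_0^2\int_\R Z/\rho+d\int_\HH Z\rho^2$ of \eqref{eq:L}.
\begin{itemize}
\item The terms $1$ cancel, by \eqref{eq:zero} and \eqref{eq:critical}.
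\item The terms $jV$ give $\frac12dM^2\BB(Z,V)$, which is computed by Lemma~\ref{l:model}(ii) and Fubini's theorem.
\item The constant terms give $O(e_\tau^2)\,\tau^{4/3}(\lambda^{4/3}-\lambda^2)$.
\end{itemize}

The remaining part is $d^2\int_\R(\gamma^2-\gamma_0^2)Z/\rho-2d\int_\HH h^2\rho^2Z$. By \eqref{eq:hlim} and \eqref{eq:glim} it equals
\[
d^3\gamma_0^2\tau^2\Big[-\frac{\sqrt3}{2}\int_\R Z_\lambda|x|-\frac83\int_\HH Z_\lambda\cos^2\frac{\theta-\pi/2}{3}+o(1)\Big].
\]
We have $\int_0^\pi\cos2\theta\,\cos^2\frac{\theta-\pi/2}3\,d\theta=-\frac{3\sqrt3}{32}$. So, by \eqref{eq:Z}, the bracket tends to
\[
\Big(\frac{\sqrt3}2-\frac{\sqrt3}8\Big)\lambda^2\log\lambda .
\]
Dividing everything by $2\pi dM^2\lambda^2\tau^2$, we obtain \eqref{eq:expansion} with
\[
\Theta=\frac{3\sqrt3\,d^2\gamma_0^2}{16\pi M^2}>0 .\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}

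We derive a contradiction from \eqref{eq:assume}. Let
\[
L=\limsup_{\tau\to0^+}m(\tau)\,\tau^{-2/3}\in[0,\infty].
\]

{\bf Step 1.} We prove that $\Theta\le aL/12$. In particular $L>0$.

We may assume $L<\infty$. Then \eqref{eq:growth} holds with $\eps=\tau^{2/3}$. Also $e_\tau=O(\tau^{2/3})$, so that $k_\tau\to0$. Summing \eqref{eq:expansion} with $\lambda=e$ over the scales $e^{-j}$, we get for $\tau=e^{-n}$, $n\to\infty$,
\[
G(\tau)=\int|t|^{-2/3}R(\tau/t)\,d\omega(t)-\Theta n+o(n).
\]
By Lemma~\ref{l:model}(i), the region $|t|<\tau$ contributes $O(1)$ to the integral. For $|t|\ge\tau$ we have $R(\tau/t)=a/2+O(|\tau/t|^{1/3})$. By Lemma~\ref{l:lower} there are at most $n/6+O(1)$ atoms with $|t|\ge\tau$. Moreover $|t|^{-2/3}\omega(\{t\})\le L+o(1)$ as $t\to0$. Hence the integral is at most $aLn/12+o(n)$. The claim follows from $G\ge0$.

{\bf Step 2.} We choose the scale.

Near $0$, the function $m(\tau)\tau^{-2/3}$ decreases between consecutive moduli of atoms. So there is a sequence of atoms tending to $0$ along whose moduli this function tends to $L$. If $L=\infty$, we choose them so that the value at each of these moduli is the largest one to its right. After a reflection and passing to a subsequence, these atoms are positive. We denote them by $\tau$ and their masses by $b$, and we put $\eps=m(\tau)\ge b$.

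Both for $L<\infty$ and for $L=\infty$, condition \eqref{eq:growth} holds. Moreover, for a small fixed $\tau_1>0$ and all sufficiently small $\tau$ in the sequence,
\begin{equation}\label{eq:choice}
\omega(\{t\})\le1.1\,\eps\,|t/\tau|^{2/3}\ \text{ if }\tau\le|t|\le\tau_1,\qquad
\Theta\tau^{2/3}\le\Big(\frac a{12}+o(1)\Big)\eps .
\end{equation}
The second inequality follows from Step~1.{\bf Step 3.} We compare the lower bound with the expansion.

Put $y(\lambda)=(\lambda\tau)^{2/3}G(\lambda\tau)$ and
\[
Y(s)=|s|^{2/3}R(s)=Q(1/s)+a\log|s|-a' .
\]
By Lemma~\ref{l:expansion}, for each fixed $\lambda>0$,
\begin{equation}\label{eq:y}
y(\lambda)=\int Y(\lambda\tau/t)\,d\omega(t)+\Theta\tau^{2/3}\lambda^{2/3}\log\lambda+\alpha_1+\alpha_2\lambda^{2/3}+o(\eps),
\end{equation}
where $\alpha_1,\alpha_2$ do not depend on $\lambda$. Let $\Lambda=2^{3/2}$ and
\[
\TT f=f(\Lambda)+2f(1/\Lambda)-3f(1).
\]
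This functional annihilates $1$ and $\lambda^{2/3}$, and
\[
\TT[\log\lambda]=-\log\Lambda,\qquad \TT[\lambda^{2/3}\log\lambda]=\log\Lambda,\qquad \TT[\lambda^{-2/3}]=\tfrac32 .
\]

By \eqref{eq:lower},
\[
y(\lambda)\ge b\big[Q(1/\lambda)-Q(1)\lambda^{-2/3}\big]-o(\eps).
\]
Both $y$ and the bracket vanish at $\lambda=1$. Thus
\begin{equation}\label{eq:below}
\TT y\ge b\,\TT[Q(1/\lambda)]-\tfrac32Q(1)\,b-o(\eps)\ge b\,\TT[Q(1/\lambda)]-0.111\,\eps-o(\eps).
\end{equation}

Next we apply $\TT$ to \eqref{eq:y}. We use the separation of the atoms proved in Lemma~\ref{l:lower} and the bounds in Lemma~\ref{l:model}(iv). Note that $\Lambda e^{-6}<0.0071$.
\begin{itemize}
\item The atom $t=\tau$ contributes $b\,\TT[Q(1/\lambda)]-ab\log\Lambda$.
\item The atoms with $|t|\le e^{-6}\tau$ have total mass $\eps-b$. They contribute at most $(\eps-b)(0.018-a\log\Lambda)$.
\item For $|t|\ge e^6\tau$ we subtract $\frac a2|\lambda\tau/t|^{2/3}$, which $\TT$ annihilates, and obtain
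\[
\big|\TT[Y(\lambda\tau/t)]\big|\le0.39\,(\Lambda+2\Lambda^{-1}+3)\,\frac\tau{|t|}\le2.55\,\frac\tau{|t|}.
\]
By \eqref{eq:choice}, the atoms with $e^6\tau\le|t|\le\tau_1$ contribute at most
\[
2.55\cdot1.1\,\eps\sum_{j\ge1}e^{-2j}\le0.44\,\eps .
\]
The region $|t|>\tau_1$ contributes $O(\tau)=o(\eps)$.
\item By \eqref{eq:choice}, the term containing $\Theta$ contributes at most $0.074\,\eps+o(\eps)$.
\end{itemize}
Comparing the sum with \eqref{eq:below}, dividing by $\eps$ and letting $\tau\to0$, we find
\[
a\log\Lambda\le0.111+0.018+0.44+0.074=0.643 .
\]
This is false, since $a\log\Lambda=\frac{81}{64}\log2>0.87$.

Thus \eqref{eq:assume} is impossible. Any boundary point can be taken as $\phi(0)$. So Corollary~\ref{c:angle} and Proposition~\ref{p:sub} show that the compact set $\operatorname{supp}\mu$ has no accumulation points. It is therefore finite, and $\Omega$ is a polygon. \qed

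\medskip

Our argument gives no explicit upper bound for the number of sides. In view of the computations in \cite{AnGa}, we suggest the following problem.

\begin{open}\label{o:1}
Determine the number of sides of a global minimizer of $J$ for $N=2$. In particular, decide whether it is obtained from a regular pentagon by cutting off small neighbourhoods of the vertices. Decide also whether minimizers are polytopes when $N\ge3$.
\end{open}

\end{document}
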